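\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\covered}{\lessdot}
\newcommand{\set}[1]{{\left\lbrace #1 \right\rbrace}}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}

\title{Recognizing simplicial spheres among finite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weak order on a finite Coxeter group, a Cambrian lattice, and a finite lattice of torsion classes each have a Hasse diagram that is dual to a simplicial sphere, with faces corresponding to intervals.
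We characterize the finite lattices with this property.
They are the lattices with a regular Hasse diagram in which two or three upper covers of an element always generate a regular interval of that degree.
The sphere is then unique, flag, and shellable.
A similar criterion, without regularity, recognizes the lattices that carry a cell complex with simple cells.
We also show that the familiar lattice properties of these examples do not force a sphere to exist:
There is a congruence uniform, polygonal lattice with $49$ elements whose Hasse diagram is $4$-regular but is not the graph of any polytope or the dual graph of any simplicial sphere.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro sec}
Many lattices in algebraic combinatorics are orderings of the facets of a simplicial sphere.
Two facets are adjacent when one covers the other, and the facets containing a given face form an interval.
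We call such a lattice \emph{spherical} (Definition~\ref{sph def}).
Known spherical lattices include:
\begin{itemize}
\item the weak order on a finite Coxeter group, and the poset of regions of any simplicial hyperplane arrangement \cite{BEZ};
\item Cambrian lattices, and all other quotients of the weak order whose fans are simplicial \cite{con_app,regions9};
\item finite lattices of torsion classes of finite-dimensional algebras \cite{DIJ,DIRRT}; and
\item every lattice whose Hasse diagram is the graph of a simple polytope, oriented by a linear functional.
(This was conjectured by Hersh \cite{Hersh} and proved by Li and Wang \cite[Theorem~21.1, Corollary~21.2]{LiWang}.)
\end{itemize}

In each case, the sphere is supplied by geometry or representation theory, and is then used to study the lattice.
The noncrossing arc diagrams of types A and B \cite{arcs,Barcs} are a good illustration:
Arcs encode pieces of the walls of the Coxeter complex, and the way these pieces meet governs canonical join representations and congruences.

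This paper goes in the other direction.
We start with an abstract finite lattice and decide whether the sphere exists.
Santocanale \cite[Introduction]{Santocanale} asked whether the lattices that come from polytopes such as permutohedra, associahedra, and cubes can be characterized by lattice-theoretic means.
The following theorem answers the topological form of that question for simple polytopes, in all dimensions.

A \newword{$k$-cell} of a finite lattice is an interval $[x,x\join a_1\join\cdots\join a_k]$, where $a_1,\ldots,a_k$ are distinct upper covers of $x$.
A lattice or interval is \newword{$k$-regular} if every vertex of its Hasse diagram has degree $k$.
A lattice is \newword{crosscut-simplicial} \cite{McConville} if no upper cover of an element is below the join of the other upper covers of that element.

\begin{theorem}\label{main}
If $L$ is a finite lattice and $n\ge0$, the following are equivalent.
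\begin{enumerate}[\qquad\rm(i)]
\item\label{m sph} $L$ is spherical of degree $n$.
\item\label{m loc} $L$ is $n$-regular, every $2$-cell is $2$-regular, and every $3$-cell is $3$-regular.
\item\label{m int} $L$ is $n$-regular and crosscut-simplicial, and the intersection of any two cells is empty or is a cell.
\end{enumerate}
When these conditions hold, the sphere is unique, and its faces correspond to the cells of $L$.
It is flag, and every linear extension of $L$ is a shelling.
\end{theorem}

Thus the existence of a sphere of any dimension is decided by counting edges in intervals with at most three atoms.
Semidistributivity is not assumed, and neither is any condition on meets.
We prove Theorem~\ref{main} by way of a result on lattices that need not be regular.
A \newword{polygon} is a $2$-regular interval.

\begin{theorem}\label{general}
If $L$ is a finite lattice, the following are equivalent.
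\begin{enumerate}[\qquad\rm(i)]
\item\label{g sph} For all $k$, every $k$-cell is spherical of degree $k$, and the intersection of any two cells is empty or is a cell.
\item\label{g loc} Every $2$-cell is $2$-regular, every $3$-cell is $3$-regular, and two adjacent edges of the Hasse diagram lie in at most one polygon.
\end{enumerate}
When these conditions hold, the cells of $L$, ordered by containment, form the face poset of a contractible regular CW complex whose $1$-skeleton is the Hasse diagram.
\end{theorem}

One might expect the condition on $3$-cells to follow from more familiar properties.
Finite lattices of torsion classes are regular, polygonal, and congruence uniform, and hence semidistributive \cite{DIRRT}.
So are weak orders and Cambrian lattices.
Semidistributivity alone reproduces a good part of the theory of these examples, including flag canonical join complexes \cite{Barnard} and abstract torsion pairs \cite{RST}.
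Regular semidistributive lattices are therefore a natural class to consider, and they appear for example in \cite[Question~5.6]{Segovia}.
However, all of these properties together do not produce a sphere.

\begin{theorem}\label{example}
For each $n\ge4$, there is an $n$-regular, polygonal, congruence uniform lattice with $49\cdot2^{n-4}$ elements whose Hasse diagram is not the dual graph of any simplicial sphere.
For $n=4$, the Hasse diagram is not the graph of any convex polytope.
\end{theorem}

The bound $n\ge4$ is sharp (Corollary~\ref{low}).
Theorem~\ref{main} concerns spheres, and we do not decide whether the sphere of a spherical lattice is always the boundary of a convex polytope.
Nor do we characterize lattices coming from non-simple polytopes.

Several ideas in the proofs have been used before in settings where the geometry is given.
Kalai \cite{Kalai} recovered the faces of a simple polytope from acyclic orientations of its graph, and Hersh \cite{Hersh} related those faces to joins of covers.
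The transport of edges in Section~\ref{frame sec} is a connection in the sense of Guillemin and Zara \cite{GZ}.
Here the work is to show that the connection exists and that the faces close up.

Section~\ref{poly sec} finds the polygons in a regular lattice, Section~\ref{frame sec} builds the higher cells, and Section~\ref{sphere sec} assembles the sphere.
The lattices of Theorem~\ref{example} are constructed in Section~\ref{ex sec}.

\section{Preliminaries}\label{prelim sec}
This section fixes terminology and proves the easy direction of Theorem~\ref{main}.
All lattices are finite.

\subsection{Cells and polygons}\label{cell sec}
An \newword{edge} of a lattice is a cover relation $x\covered y$.
It is an \newword{up edge} at $x$ and a \newword{down edge} at $y$.
Two distinct edges are \newword{adjacent} if they share an endpoint.
An element has \newword{type} $(d,u)$ if it has $d$ down edges and $u$ up edges.
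The Hasse diagram of an interval is a connected induced subgraph of the Hasse diagram of the lattice, and a nonempty intersection of intervals is an interval.
The cells of an interval are the cells of the lattice that lie in it.

A polygon is the union of two saturated chains, its \newword{sides}, which meet only at the top and bottom.
Each side has at least two edges.
The top is the join of the two atoms and the bottom is the meet of the two coatoms.
So every polygon is a $2$-cell, and two up edges (or two down edges) at an element lie in at most one polygon.
A lattice is \newword{polygonal} if every $2$-cell of the lattice and of its dual is a polygon.

Call an interval $C$ \newword{closed} if any two adjacent edges of $C$ lie in a polygon that is contained in $C$.

\begin{proposition}\label{closed cell}
The top of a closed interval is the join of its atoms.
In particular, a closed interval is a cell.
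\end{proposition}
\begin{proof}
Let $C$ be closed, with bottom $b$, and let $t$ be the join in $C$ of the atoms.
We show by induction on $y\in[b,t]$ that every edge of $C$ at $y$ lies in $[b,t]$.
This is clear for $y=b$.
Otherwise, choose a down edge $e$ of $C$ at $y$.
Any other edge of $C$ at $y$ lies with $e$ in a polygon $P\subseteq C$.
The bottom of $P$ is strictly below $y$, so by induction both atoms of $P$ are in $[b,t]$.
Therefore $P\subseteq[b,t]$, which completes the induction.
Taking $y=t$, we see that $t$ has no up edge in $C$.
\end{proof}

A \newword{polygon move} changes a saturated chain by replacing one side of a polygon with the other side.
The next fact is standard for polygonal lattices (see \cite{regions9}).
We include the proof because we assume only half of polygonality.

\begin{proposition}\label{moves}
If every $2$-cell of $L$ is a polygon, then any two saturated chains from $x$ to $y$ are related by a sequence of polygon moves.
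\end{proposition}
\begin{proof}
Fix $y$ and use downward induction on $x$.
Suppose the chains begin with $x\covered a$ and $x\covered a'$.
If $a=a'$, then induction applies.
Otherwise, extend the two sides of $[x,a\join a']$ by a common saturated chain from $a\join a'$ to $y$.
The resulting chains differ by one polygon move, and by induction each is related to one of the given chains.
\end{proof}

\subsection{Spherical lattices}\label{sph sec}
A \newword{ridge} of a pure simplicial complex is a face with one vertex fewer than a facet.
The \newword{dual graph} has the facets as vertices, with two facets adjacent if they share a ridge.
In a simplicial sphere, every ridge is in exactly two facets.

\begin{definition}\label{sph def}
A lattice $L$ is \newword{spherical of degree $n$} if there is a simplicial $(n-1)$-sphere $\Delta$ and a bijection $x\mapsto F_x$ from $L$ to the facets of $\Delta$ such that
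\begin{enumerate}[\qquad\rm(S1)]
\item the bijection is an isomorphism from the Hasse diagram of $L$ to the dual graph of $\Delta$; and
\item for every face $\sigma$ of $\Delta$, the set $L_\sigma=\set{x\in L:\sigma\subseteq F_x}$ is an interval.
\end{enumerate}
The $(-1)$-sphere is the complex $\set{\emptyset}$.
\end{definition}

\begin{proposition}\label{necessary}
Suppose $L$ is spherical of degree $n$.
Then $\sigma\mapsto L_\sigma$ is an anti-isomorphism from the faces of $\Delta$ to the cells of $L$, both ordered by containment.
Every $k$-cell is $k$-regular, and a nonempty intersection of two cells is a cell.
\end{proposition}
\begin{proof}
The edges at $x$ correspond to the ridges of $F_x$, and the edges of $L_\sigma$ at $x$ correspond to the ridges containing $\sigma$.
Thus $L_\sigma$ is $(n-|\sigma|)$-regular, and $\sigma$ can be read off from the edges of $L_\sigma$ at any one element.
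It follows that $L_\tau\subseteq L_\sigma$ if and only if $\sigma\subseteq\tau$.
Two adjacent edges of $L_\sigma$ lie in the polygon $L_\tau\subseteq L_\sigma$, where $\tau$ is the intersection of the two ridges.
So $L_\sigma$ is closed, and it is a cell by Proposition~\ref{closed cell}.

Conversely, given $k$ up edges at $x$, let $\sigma$ be the intersection of $F_x$ with the corresponding ridges.
These are the only edges of $L_\sigma$ at $x$, so $x$ is the bottom of $L_\sigma$.
By Proposition~\ref{closed cell}, $L_\sigma$ is the $k$-cell defined by those edges.
Finally, if $L_\sigma\cap L_\tau$ is nonempty, then it is $L_{\sigma\cup\tau}$.
\end{proof}

A total order on the facets of a pure complex is a \newword{shelling} if, for each facet $F$, the faces of $F$ that are in no earlier facet have a unique minimal member, the \newword{restriction} of $F$.
The entry $h_i$ of the $h$-vector counts the facets whose restriction has $i$ vertices.
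We need the following theorem of Danaraj and Klee \cite{DK}.

\begin{theorem}\label{DK thm}
A pure shellable simplicial complex in which every ridge is in exactly two facets is a piecewise-linear sphere.
\end{theorem}

\subsection{Doubling}\label{double sec}
Let $I$ be an interval of $L$.
The \newword{doubling} $L[I]$ is obtained by replacing each $x\in I$ with two elements $x^-$ and $x^+$.
One element of $L[I]$ is below another if and only if the same holds for their images in $L$, except that $x^+\le y^-$ never holds.
Day \cite{Day} proved that a lattice is \newword{congruence uniform} if and only if it can be built from a one-element lattice by doubling intervals, and the reader may take this as the definition.
Congruence uniform lattices are semidistributive.

The edges of $L[I]$ are as follows.
Each $x\in I$ gives a \newword{new edge} $x^-\covered x^+$.
An edge $x\covered y$ inside $I$ lifts to $x^-\covered y^-$ and $x^+\covered y^+$.
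For $x\in I$ and $w\notin I$, an edge $w\covered x$ lifts to $w\covered x^-$, and an edge $x\covered w$ lifts to $x^+\covered w$.
Edges disjoint from $I$ are unchanged.
In particular, elements outside $I$ keep their types.

\section{Polygons in regular lattices}\label{poly sec}
In this section, we connect the hypotheses of Theorem~\ref{main} with those of Theorem~\ref{general}.
We give names to the two halves of Theorem~\ref{general}.\eqref{g loc}.
\begin{enumerate}
\item[(R)] Every $2$-cell is $2$-regular and every $3$-cell is $3$-regular.
\item[(U)] Two adjacent edges lie in at most one polygon.
\end{enumerate}
We begin with degree three.

\begin{proposition}\label{three}
Suppose $C$ is a $3$-regular lattice in which every $2$-cell is a polygon.
Then any two adjacent edges of $C$ lie in exactly one polygon.
\end{proposition}
\begin{proof}
By hypothesis, polygons are in bijection with pairs of up edges at a common element.
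Each polygon also determines a pair of down edges at its top, and is determined by that pair.
An element of type $(d,u)$ has $d+u=3$, so $\binom u2-\binom d2=u-d$, and these differences sum to zero over $C$.
There are therefore as many pairs of down edges as pairs of up edges, and every pair of down edges lies in a polygon.
In particular, the dual of $C$ satisfies the hypotheses too.

Next we show that a down edge $e$ and an up edge $g$ at an element $y$ always lie in a polygon.
By duality, we may assume that $y$ has type $(1,2)$.
Suppose the statement fails, and take $y$ maximal among elements of type $(1,2)$ where it fails.
Then the only polygon containing $g$ is the polygon $P$ with bottom $y$.
Let $z$ be the upper endpoint of $g$.
If $z$ had a second down edge, then $g$ would be in a polygon with top $z$.
That polygon would be $P$, and $g$ would be an entire side of $P$, which is impossible.
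So $z$ has type $(1,2)$.
Only one up edge at $z$ is in $P$, and the other lies in no polygon with $g$.
This contradicts the maximality of $y$.

It remains to prove uniqueness.
Let $p(e)$ be the number of polygons containing an edge $e$.
There are two other edges at each endpoint of $e$, so we have shown that $p(e)\ge2$.
If $y$ has one down edge $e$ and two up edges $g$ and $g'$, then $p(g)+p(g')=p(e)+2$.
This identity and its dual say that
\[\sum_{e\text{ down at }y}\bigl(p(e)-2\bigr)=\sum_{g\text{ up at }y}\bigl(p(g)-2\bigr)\]
for every $y$ other than the top and bottom of $C$.
All terms are nonnegative, and $p=2$ on the three edges at the bottom.
Working upward, we find that $p=2$ on every edge.
The two polygons containing $e$ must use different edges at each endpoint of $e$, and uniqueness follows.
\end{proof}

In a lattice satisfying (R), Proposition~\ref{three} applies to every $3$-cell.
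Thus the $2$-cells and $3$-cells of such a lattice are closed.

\begin{proposition}\label{R to U}
If $L$ is $n$-regular and satisfies \textup{(R)}, then $L$ satisfies \textup{(U)}.
\end{proposition}
\begin{proof}
We show by induction on $y\in L$ that any two edges at $y$ lie in exactly one polygon and that any three edges at $y$ lie in a $3$-cell.
For sets of up edges, this follows from (R).
So consider a set containing a down edge $e$, with lower endpoint $x$.

By induction, the polygons containing $e$ are indexed by the $n-1$ other edges $b$ at $x$.
Write $P_b$ for the polygon containing $e$ and $b$, and write $b'$ for the edge of $P_b$ at $y$ other than $e$.
Given $b\neq c$, there is by induction a $3$-cell $C$ containing $e$, $b$, and $c$.
Since $C$ is closed, it contains $P_b$ and $P_c$.
Hence it contains $e$, $b'$, and $c'$, and uniqueness in Proposition~\ref{three} shows that $b'\neq c'$.
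Since $y$ has degree $n$, the map $b\mapsto b'$ is a bijection onto the edges at $y$ other than $e$.
Both assertions follow.
\end{proof}

A similar count of edges treats the third condition of Theorem~\ref{main}.

\begin{proposition}\label{int to R}
Suppose $L$ is $n$-regular and crosscut-simplicial, and that every nonempty intersection of two cells is a cell.
Then every $k$-cell is $k$-regular.
\end{proposition}
\begin{proof}
Because $L$ is crosscut-simplicial, a $k$-cell has exactly $k$ edges at its bottom.
If $k\ge2$, it has at least two edges at its top, since otherwise its unique coatom would be above all of its atoms.
Every other element has an up edge and a down edge in the cell.
So a cell that has degree $1$ at some element is a single edge.

Call $x$ \emph{good} if every set of edges at $x$ is the set of edges at $x$ of some cell containing $x$.
Suppose $x$ is good and $e$ is an edge $x\covered y$.
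For each other edge $b$ at $x$, choose a cell $P_b$ whose edges at $x$ are $e$ and $b$.
Each $P_b$ has an edge at $y$ other than $e$.
For $b\neq c$, the cell $P_b\cap P_c$ has degree $1$ at $x$, so it is the edge $e$.
Since $y$ has degree $n$, each $P_b$ has exactly one edge $b'\neq e$ at $y$, and $b\mapsto b'$ is a bijection onto the edges at $y$ other than $e$.
Now let $C$ be any cell containing $e$.
Then $b$ lies in $C$ if and only if the cell $C\cap P_b$ is larger than $e$, if and only if $b'$ lies in $C$.

It follows that $C$ has the same degree at $x$ and $y$, and that every set of edges at $y$ containing $e$ comes from a cell.
Sets of up edges at $y$ come from cells too.
By induction, every element is good, and so every cell has constant degree.
\end{proof}

\section{Cells of higher degree}\label{frame sec}
Throughout this section, $L$ is a lattice satisfying (R) and (U), not necessarily regular.
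The goal is the following theorem.

\begin{theorem}\label{cells closed}
For every $k$, every $k$-cell of $L$ is closed and $k$-regular.
\end{theorem}

We grow the cell from its bottom, carrying a set of $k$ edges along as we go.
Let $e$ be an edge with endpoints $x$ and $y$, in either order.
If $b\neq e$ is an edge at $x$ that lies in a polygon with $e$, then the \newword{transport} of $b$ along $e$ is the edge of that polygon at $y$ other than $e$.
The transport of $e$ along $e$ is $e$.
By (U), transport is well defined and injective, and it is undone by transporting back along $e$.
Also by (U), if a closed interval contains $e$ and $b$, then the transport of $b$ exists and lies in that interval.

A \newword{frame} at $x$ is a set of edges at $x$, any two of which lie in a polygon and any three of which lie in a $3$-cell.
Any set of up edges at $x$ is a frame.
A frame can be transported along any of its edges, but it is not immediate that the result is a frame.

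\begin{proposition}\label{holonomy}
Let $Q$ be a polygon with bottom $q$, and let $T$ be a frame at $q$ containing both edges of $Q$ at $q$.
Then $T$ can be transported up either side of $Q$, and at each element it contains both edges of $Q$ there.
The two resulting sets at the top of $Q$ are equal.
\end{proposition}
\begin{proof}
Since $Q$ is closed, transport along $Q$ takes edges of $Q$ to edges of $Q$.
Let $b$ be another edge in $T$.
Some $3$-cell $C$ contains $b$ and the two edges of $Q$ at $q$.
Since $C$ is closed, it contains $Q$, and $b$ can be transported along either side of $Q$ without leaving $C$.
At each element of $Q$, exactly one edge of $C$ is not an edge of $Q$.
By injectivity, $b$ is carried to that edge, whichever side is used.
\end{proof}

Fix an element $a$ and a set $S_a$ of $k$ up edges at $a$.
A saturated chain starting at $a$ is \newword{admissible} if $S_a$ can be transported along it, with each edge of the chain belonging to the set that has been carried to its lower endpoint.
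A pair $(y,S)$ is \newword{reachable} if some admissible chain ends at $y$ and carries $S_a$ to $S$.

\begin{proposition}\label{reachable}
If $(y,S)$ is reachable, then
\begin{enumerate}[\qquad\rm(i)]
\item\label{go down} $S$ can be transported along any down edge in $S$, and the result is reachable; and
\item\label{is frame} $S$ is a frame.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $y$, the case $y=a$ being clear.
Let $e$ be the last edge of an admissible chain that produces $(y,S)$.
Transporting $S$ back along $e$ gives a reachable pair.

Suppose $h\neq e$ is another down edge in $S$.
Since $h$ was obtained by transport along $e$, the edges $e$ and $h$ lie in a polygon $Q$, whose top is $y$.
Transport $S$ down the side of $Q$ containing $e$.
At each step the set contains both edges of $Q$, so by induction we obtain a reachable pair $(q,T)$ at the bottom of $Q$, and $T$ is a frame.
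By Proposition~\ref{holonomy}, the other side of $Q$ extends an admissible chain producing $(q,T)$ to an admissible chain producing $(y,S)$.
Its last edge is $h$, which proves \eqref{go down}.

For \eqref{is frame}, take two or three edges of $S$.
If all of them are up edges, they lie in a polygon or a $3$-cell by (R).
Otherwise one of them is a down edge $h$.
By \eqref{go down} and induction, their transports along $h$ belong to a frame, and so lie in a polygon or a $3$-cell respectively.
That cell is closed and contains $h$, so it contains the original edges.
\end{proof}

\begin{proposition}\label{all chains}
If $(y,S)$ is reachable, then every saturated chain from $a$ to $y$ is admissible and carries $S_a$ to $S$.
\end{proposition}
\begin{proof}
By Proposition~\ref{moves}, it is enough to consider one polygon move.
Suppose an admissible chain contains a side of a polygon $Q$.
The set carried to the second element of that side contains the first two edges of the side.
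Transporting back, the set carried to the bottom of $Q$ contains both edges of $Q$ there.
That set is a frame by Proposition~\ref{reachable}.
Proposition~\ref{holonomy} says that the polygon move preserves admissibility and does not change the final set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cells closed}]
Let $Z$ be the set of elements that occur in reachable pairs.
By Proposition~\ref{all chains}, each $y\in Z$ occurs in exactly one reachable pair $(y,S_y)$, and $[a,y]\subseteq Z$.
An edge $x\covered y$ with both endpoints in $Z$ is the last edge of a saturated chain from $a$, so it belongs to $S_x$ and to $S_y$.
Conversely, by Proposition~\ref{reachable}, every edge in $S_y$ has its other endpoint $y'$ in $Z$, and transport along it takes $S_y$ to $S_{y'}$.
Thus $Z$ induces a $k$-regular subgraph, whose edges at $y$ form the frame $S_y$.

Two adjacent edges of $Z$ therefore lie in a polygon.
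Transporting around the polygon shows that it is contained in $Z$.
In particular, if $Z$ contains an element and two of its upper covers, then it contains their join.
By downward induction, each element of $Z$ is below a unique maximal element of $Z$.
Applying this to $a$, we see that $Z$ is an interval with bottom $a$.
It is closed, so by Proposition~\ref{closed cell} it is the $k$-cell defined by $S_a$.
\end{proof}

\section{The sphere of a lattice}\label{sphere sec}
We now turn cells into faces and prove Theorems~\ref{main} and~\ref{general}.

\begin{proposition}\label{local Boolean}
Suppose $L$ satisfies \textup{(R)} and \textup{(U)}.
\begin{enumerate}[\qquad\rm(i)]
\item\label{cap} A nonempty intersection of cells is a cell.
\item\label{subsets} If $C$ is a cell, $x\in C$, and $S$ is a set of edges of $C$ at $x$, then there is a unique cell containing $x$ whose set of edges at $x$ is $S$.
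It is contained in $C$.
\end{enumerate}
\end{proposition}
\begin{proof}
Cells are closed by Theorem~\ref{cells closed}.
By (U), a nonempty intersection of closed intervals is closed, so \eqref{cap} follows from Proposition~\ref{closed cell}.

For \eqref{subsets}, we find such a cell inside $C$ by induction on $x$.
If $S$ consists of up edges, we take the cell they define.
Otherwise, transport $S$ along one of its down edges.
By induction, the transported set belongs to an $|S|$-regular cell in $C$.
That cell is closed, so it contains $S$, and it has no other edges at $x$.
If two cells have the same edges at $x$, then their intersection is a regular subgraph of the same degree in each.
Since cells are connected, the two are equal.
\end{proof}

\begin{theorem}\label{build}
Suppose $L$ satisfies \textup{(R)} and \textup{(U)}, and let $C$ be a $k$-cell.
Then $C$ is spherical of degree $k$.
The sphere is flag, and every linear extension of $C$ is a shelling.
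\end{theorem}
\begin{proof}
We may assume $k\ge1$.
For $x\in C$, let $F_x$ be the set of $(k-1)$-cells of $C$ that contain $x$.
Let $\Delta$ be the simplicial complex generated by the sets $F_x$.
By Proposition~\ref{local Boolean}, $F_x$ has $k$ members, one omitting each edge of $C$ at $x$.

For a face $\sigma\subseteq F_x$, the set $C_\sigma=\set{y\in C:\sigma\subseteq F_y}$ is the intersection of $C$ with the cells in $\sigma$.
It is therefore the cell whose edges at $x$ are the edges of $C$ omitted by no member of $\sigma$.
This proves (S2).
Taking $\sigma=F_x$ gives $C_\sigma=\set{x}$, so $x\mapsto F_x$ is injective.
As $\sigma$ runs over the ridges of $F_x$, the cell $C_\sigma$ runs over the edges of $C$ at $x$.
So every ridge is in exactly two facets, and (S1) holds.

Order the facets by a linear extension of $C$.
A face $\sigma\subseteq F_x$ is in no earlier facet if and only if $x$ is the bottom of $C_\sigma$.
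This happens if and only if $\sigma$ contains every member of $F_x$ that omits a down edge.
Thus the order is a shelling, and the restriction of $F_x$ has one vertex for each lower cover of $x$ in $C$.
By Theorem~\ref{DK thm}, $\Delta$ is a sphere.

Finally, pairwise adjacent vertices of $\Delta$ are pairwise intersecting intervals $[b_i,t_i]$.
Then $b_i\le t_j$ for all $i$ and $j$, so $\bigvee_i b_i$ is in all of the intervals.
The vertices therefore form a face, and $\Delta$ is flag.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Proposition~\ref{local Boolean} and Theorem~\ref{build} show that \eqref{g loc} implies \eqref{g sph}.
Suppose \eqref{g sph} holds.
Then (R) is immediate.
The only cell in a polygon that has more than one edge is the polygon itself.
So two polygons sharing two edges both equal their intersection, which proves (U).

When the conditions hold, Proposition~\ref{necessary} identifies the order complex of the cells properly contained in a $k$-cell with the barycentric subdivision of a $(k-1)$-sphere.
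By Bj\"orner's characterization of face posets \cite{Bjorner}, the cells form a regular CW complex.
Its $0$-cells and $1$-cells are the elements and edges of $L$.

For each $x$ other than the top of $L$, fix an up edge at $x$.
The cells with bottom $x$ correspond to the sets of up edges at $x$, and we match them in pairs by adding or deleting the fixed edge.
Passing to a face never lowers the bottom of a cell, so a cycle of this matching would consist of cells with a common bottom, and there is no such cycle.
The only unmatched cell is the top of $L$.
The complex is thus contractible by discrete Morse theory \cite{Forman}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{necessary}, \eqref{m sph} implies \eqref{m int}.
(A lattice whose $k$-cells are all $k$-regular is crosscut-simplicial.)
By Proposition~\ref{int to R}, \eqref{m int} implies \eqref{m loc}.
Suppose \eqref{m loc} holds.
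Then (U) holds by Proposition~\ref{R to U}.
By Theorem~\ref{cells closed}, the cell defined by the $n$ atoms of $L$ is $n$-regular.
Since $L$ is connected and $n$-regular, that cell is all of $L$.
Theorem~\ref{build} now gives \eqref{m sph}, together with flagness and the shellings.
The sphere is unique because Proposition~\ref{necessary} determines its face poset.
\end{proof}

We record three consequences.
A meet-semidistributive lattice is crosscut-simplicial \cite{McConville}:
An upper cover of $x$ meets each other upper cover in $x$, and hence meets their join in $x$.
So Theorem~\ref{main} specializes as follows.

\begin{corollary}\label{SD}
A regular semidistributive lattice is spherical if and only if every nonempty intersection of two cells is a cell.
\end{corollary}

The next corollary combines the restrictions found in Theorem~\ref{build} with the $g$-theorem for simplicial spheres \cite{Adiprasito}.
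When $L$ is semidistributive, the numbers $h_i$ count the faces of the canonical join complex by size.
For quotients of the weak order in types A and B, they count noncrossing arc diagrams by number of arcs \cite{arcs,Barcs}.

\begin{corollary}\label{g thm}
Suppose $L$ is an $n$-regular lattice satisfying \textup{(R)}, and let $h_i$ be the number of elements with $i$ lower covers.
Then $(h_0,\ldots,h_n)$ is the $h$-vector of a flag sphere.
In particular, it is symmetric and unimodal, and $(h_0,h_1-h_0,\ldots,h_{\lfloor n/2\rfloor}-h_{\lfloor n/2\rfloor-1})$ is an $M$-sequence.
\end{corollary}

In low degree, the condition on $3$-cells can be dropped.

\begin{corollary}\label{low}
For $n\le3$, an $n$-regular lattice is spherical if and only if every $2$-cell is a polygon.
\end{corollary}
\begin{proof}
Suppose every $2$-cell is a polygon.
For $n\le2$, there are no $3$-cells.
For $n=3$, the only $3$-cell is defined by the atoms, and it is the whole lattice by Propositions~\ref{three} and~\ref{closed cell}.
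So (R) holds, and both directions follow from Theorem~\ref{main}.
\end{proof}

\section{Non-spherical examples}\label{ex sec}
In this section, we prove Theorem~\ref{example}.
We first isolate an obstruction in the Hasse diagram, then build a lattice with that obstruction, and then check that the lattice is polygonal.

\subsection{Pentagons in dual graphs}\label{pent sec}
For graphs of simple polytopes, it is well known that an induced $5$-cycle bounds a $2$-dimensional face.
We need the corresponding fact for spheres.

\begin{proposition}\label{pentagon}
In the dual graph of a simplicial sphere, two adjacent edges lie in at most one induced $5$-cycle.
\end{proposition}
\begin{proof}
Let $F_0,\ldots,F_4$ be an induced cycle and let $\sigma=F_0\cap F_1\cap F_2$.
Writing unions by juxtaposition, we have $F_0=\sigma ab$, $F_1=\sigma bc$, and $F_2=\sigma cd$ for distinct vertices $a,b,c,d$.
The facets containing $\sigma$ form a single cycle, so it is enough to show that $F_3$ and $F_4$ contain $\sigma$.
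The facets $F_0$ and $F_3$ are not adjacent, but both are adjacent to $F_4$.
Thus $F_0\cap F_3$ has the same size as $\sigma$ and is contained in $F_4$.
It is therefore enough to show that $F_3$ contains $\sigma$.

Suppose $F_3$ omits $s\in\sigma$, and let $\tau=\sigma\setminus\set{s}$.
Since $F_3$ is adjacent to $F_2$, the size of $F_0\cap F_3$ forces $F_3$ to be $\tau acd$ or $\tau bcd$.
The second is adjacent to $F_1$, so $F_3=\tau acd$.
Then $F_4$ consists of $\tau a$, one of $s$ and $b$, and one of $c$ and $d$.
The only choice adjacent to neither $F_1$ nor $F_2$ is $\tau abd$.
The link of $\tau$ now contains the triangles $abs$, $bsc$, $scd$, $cda$, and $dab$, which form a M\"obius band.
This is impossible, because a $2$-dimensional link in a simplicial sphere is a $2$-sphere.
\end{proof}

A Hasse diagram has no triangles, so all of its $5$-cycles are induced.

\subsection{The construction}\label{constr sec}
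Most of the intervals we double are chains.
By the description of edges in Section~\ref{double sec}, an element $x$ of type $(d,u)$ in a doubled chain is replaced as follows.
\[
\begin{array}{l|cc}
\text{position of }x&\text{type of }x^-&\text{type of }x^+\\\hline
\text{only element}&(d,1)&(1,u)\\
\text{bottom}&(d,2)&(1,u)\\
\text{interior}&(d,2)&(2,u)\\
\text{top}&(d,1)&(2,u)
\end{array}
\]

\medskip
\noindent
\textbf{Step 1: A lattice with one element of degree four.}
Let $A_0$ be the following induced subposet of $\set{0,1,2}^2\times\set{0,1}$.
It consists of the nine \emph{grid elements} $(i,j,0)$, written $ij$, and the four elements $(i,j,1)$ with $i,j\in\set{0,2}$.
It arises from the cube $\set{0,2}^2\times\set{0,1}$ by doubling $[20,22]$ and then $[02,22]$, naming the lower copies with a coordinate $1$.
So $A_0$ is congruence uniform.
The element $11$ has type $(2,2)$, and the other twelve elements have degree $3$.

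We double three chains in turn:
first $11\covered 21$, then $11^-\covered11^+\covered12$, and then the single element $11^{++}$.
The second chain is an interval because it is the preimage of the edge $11\covered12$.
The types change as follows.
\[
\begin{array}{c|cc|cc}
\text{doubling}&x&\text{type of }x&\text{type of }x^-&\text{type of }x^+\\\hline
1&11&(2,2)&(2,2)&(1,2)\\
 &21&(2,1)&(2,1)&(2,1)\\\hline
2&11^-&(2,2)&(2,2)&(1,2)\\
 &11^+&(1,2)&(1,2)&(2,2)\\
 &12&(2,1)&(2,1)&(2,1)\\\hline
3&11^{++}&(2,2)&(2,1)&(1,2)
\end{array}
\]
Call the resulting $19$-element lattice $A$, and write
\[v=11^{--},\qquad z=11^{-+},\qquad z'=11^{+-},\qquad t=11^{++-}.\]
Then $v$ has type $(2,2)$ and every other element of $A$ has degree $3$.
The order ideal below $t$ is
\[I=\set{00,\,01,\,10,\,v,\,z,\,z',\,t}.\]
Its Hasse diagram consists of the squares $[00,v]$ and $[v,t]$, which meet at $v$.
So all four edges at $v$ are in $I$.
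Every other element of $I$ has two edges in $I$ and one up edge leaving $I$.

\medskip
\noindent
\textbf{Step 2: Three layers.}
Form $A\times\set{0,1}$, which is the doubling of all of $A$.
Then double the interval $I\times\set{1}$, and call the resulting $45$-element lattice $B$.
For $p\in I$, write $p_0$ for $(p,0)$, and write $p_1$ and $p_2$ for $(p,1)^-$ and $(p,1)^+$.

The elements $(p,0)$ and $(p,1)$ with $p\notin I$ have degree $4$.
Suppose $p\in I\setminus\set{v}$.
Then $p_0$ has three edges in the bottom layer and an edge to $p_1$.
The element $p_1$ has two edges in its copy of $I$ and edges to $p_0$ and $p_2$.
The element $p_2$ has two edges in its copy of $I$, an edge to $p_1$, and the lift of the edge leaving $I$.
Thus every element of $B$ has degree $4$ except for
\[v_0\covered v_1\covered v_2,\qquad\text{which have types }(2,3),\ (3,3),\text{ and }(3,2).\]

\medskip
\noindent
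\textbf{Step 3: Two more edges.}
Double the edge $v_0\covered v_1$, and then double the edge $v_1^+\covered v_2$.
\[
\begin{array}{c|cc|cc}
\text{doubling}&x&\text{type of }x&\text{type of }x^-&\text{type of }x^+\\\hline
1&v_0&(2,3)&(2,2)&(1,3)\\
 &v_1&(3,3)&(3,1)&(2,3)\\\hline
2&v_1^+&(2,3)&(2,2)&(1,3)\\
 &v_2&(3,2)&(3,1)&(2,2)
\end{array}
\]
The resulting lattice $E$ is congruence uniform and $4$-regular, and has $49$ elements.

In $B$, the element $v_0$ is the bottom of the two squares $\set{v_0,v_1,z_0,z_1}$ and $\set{v_0,v_1,z'_0,z'_1}$.
Lifting their edges to $E$, we obtain the saturated chains
\begin{equation}\label{two pentagons}
\begin{aligned}
v_0^+\covered v_1^{+-}\covered v_1^{++}\covered z_1&\qquad\text{and}\qquad v_0^+\covered z_0\covered z_1,\\
v_0^+\covered v_1^{+-}\covered v_1^{++}\covered z'_1&\qquad\text{and}\qquad v_0^+\covered z'_0\covered z'_1.
\end{aligned}
\end{equation}
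These form two different $5$-cycles with two adjacent edges in common.

\subsection{Polygonality}\label{polygonal sec}
A \newword{middle edge} of a polygon is an edge that touches neither its top nor its bottom.

\begin{proposition}\label{double polygonal}
Let $I$ be an interval in a polygonal lattice $L$.
Suppose that every polygon with a middle edge in $I$ has its top or bottom in $I$.
Then $L[I]$ is polygonal.
Each polygon of $L[I]$ is of one of the following kinds:
\begin{enumerate}[\qquad\rm(i)]
\item the square over an edge of $I$;
\item an isomorphic lift of a polygon of $L$; or
\item\label{longer} the preimage of a polygon $P$ of $L$ with $P\cap I=\set{x}$, where $x$ is not the top or bottom of $P$.
Its middle edges are $x^-\covered x^+$ and the lifts of the middle edges of $P$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the $2$-cell of $L[I]$ defined by two up edges.
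If one of them is a new edge, the cell is the square over an edge of $I$.
Otherwise, their images in $L$ define a polygon $P=[p,q]$.
If the edges start at $p^-$, then $P\subseteq I$, and the cell is the lift of $P$ using minus signs.
If they start at $p^+$, then the cell is the lift of $P$ using plus signs.
If $p\notin I$ and $q\in I$, then the cell is $[p,q^-]$, the lift of $P$ using minus signs.
If $p,q\notin I$, then the cell is the preimage of $P$.
In this last case, $P\cap I$ is empty or is an interval in the interior of a side, and by hypothesis it has no edge.
So the cell is a copy of $P$ or is as in \eqref{longer}.
The hypothesis is self-dual, so the same argument applies to pairs of down edges.
\end{proof}

\begin{proposition}\label{E polygonal}
The lattice $E$ is polygonal.
\end{proposition}
\begin{proof}
The lattice $A_0$ is polygonal.
Its polygons are the four squares of the grid, the square with last coordinate $1$, and four pentagons, one along each side of the grid.
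The middle edges of the pentagons are $10\covered20$, $01\covered02$, $21\covered22$, and $12\covered22$.
We check the hypothesis of Proposition~\ref{double polygonal} at each doubling.

In Step~1, the edge $11\covered21$ is not a middle edge.
After it is doubled, $11^+\covered12$ is not a middle edge, and $11^-\covered11^+$ is a middle edge only of the polygon $[01,12]$.
The top of that polygon is in the second doubled chain.
The third doubled chain has no edges.
So $A$ is polygonal, and hence so is $A\times\set{0,1}$.

In Step~2, each polygon of $A\times\set{0,1}$ is a square or lies in one layer.
A polygon in the upper layer that meets $I\times\set{1}$ has its bottom there, because $I$ is an order ideal.
So $B$ is polygonal.

For Step~3, we claim that neither $v_0\covered v_1$ nor $v_1\covered v_2$ is a middle edge in $B$.
The first is the lift of an edge that lies only in squares.
The second is a new edge, so it could be a middle edge only if some polygon of $A\times\set{0,1}$ met $I\times\set{1}$ in $(v,1)$ alone, with $(v,1)$ in the interior of a side.
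Such a polygon cannot be in the upper layer, since its bottom would be in $I\times\set{1}$.
It cannot be a square meeting both layers, since its top would be $(z,1)$ or $(z',1)$.
This proves the claim.
The first doubling of Step~3 therefore preserves polygonality.
Afterwards $v_1^+\covered v_2$ is still not a middle edge, so the second doubling does too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
The lattice $E\times\set{0,1}^{n-4}$ is $n$-regular, polygonal, and congruence uniform, and it has $49\cdot2^{n-4}$ elements.
Its Hasse diagram contains the two $5$-cycles of \eqref{two pentagons}, so by Proposition~\ref{pentagon} it is not the dual graph of a simplicial sphere.

Suppose the Hasse diagram of $E$ is the graph of a convex polytope.
Since the graph is $4$-regular, the polytope has dimension at most $4$.
In dimension $4$, the polytope would be simple, and the graph would be dual to the boundary of a simplicial polytope.
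In lower dimension, the graph would be planar, but a planar graph without triangles has a vertex of degree at most $3$.
\end{proof}

\begin{remark}\label{open}
The lattice $E$ fails (U).
We do not know whether a regular, polygonal, semidistributive lattice satisfying (U) must be spherical.
By Theorem~\ref{main}, this is a question about its $3$-cells alone.
\end{remark}

\end{document}
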